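\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Borel summability of quasinormal frequencies]{On the Borel summability of the WKB series for quasinormal frequencies of black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the WKB series of Schutz, Will and Iyer for the quasinormal frequencies of a static black hole. Hatsuda conjectured that this series is divergent and Borel summable, and that its Borel sum gives the exact frequency. Let $l$ be the multipole number and $n$ the overtone number. For the Schwarzschild and the subextremal Reissner--Nordstr\"om black holes and all large $l$, we prove the conjecture when $n+1\le cl$. We show that it is false when $n\ge Cl$, because the Borel integral then diverges. Here $c$ and $C$ are positive constants. For the Regge--Wheeler potentials, the divergence of the series and the failure at high overtones are proved for every $l\ge\max(s,1)$, where $s$ is the spin. We also show that, near the top of the barrier, the exact greybody factor is the Borel-summed WKB greybody factor multiplied by $1-\e^{-\omega/T}$, where $T$ is the Hawking temperature.
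\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

This paper is concerned with equations of the form
\begin{equation}\label{ode}
\bigg(\frac{\d^2}{\d x^2}+\omega^2-u^2U(r,b)\bigg)\psi=0,\qquad \frac{\d x}{\d r}=\frac{1}{f(r)},
\end{equation}
which govern the linear perturbations of static, spherically symmetric, asymptotically flat black holes. The function $f$ is positive on $(r_+,\infty)$, has a simple zero at the horizon $r_+>0$ and tends to $1$ at infinity. Thus $x$ runs over the real line. We write $\kappa=f'(r_+)/2$ for the surface gravity. The function $U$ is an analytic barrier with a single maximum, $u$ is a large parameter, and $b$ is a small auxiliary parameter. A perturbation with multipole number $l$ has the potential $V_l=L^2U(r,1/L)$, where $L=l+\frac12$. Once $b=1/L$ is fixed, we call $u=L$ the \emph{physical value} of $u$.

Let $\chi(r,\omega)$ be the solution of \eqref{ode} such that $\e^{\im\omega x}\chi$ is analytic and equal to $1$ at $r_+$. By the Frobenius method, $\chi/\Gamma(1-\im\omega/\kappa)$ is entire in $\omega$ and $u$. For $\omega$ on the Riemann surface of the logarithm, let $\psi_\pm$ be the solutions with
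\[
\psi_\pm\sim\e^{\pm\im\omega x}\quad\text{as }r\to\infty\text{ along }\arg r=\pm\tfrac{\pi}{2}-\arg\omega ,
\]
where both sides are continued from the positive real axis along a large circle. These relations persist on rays making an angle of less than $\frac{3\pi}{2}$ with the given ones, and $\psi_\pm$ depend analytically on $\log\omega$, $u$ and $b$ (cf.\ \cite[Ch.~7, \S2]{Olver}). With $\mathscr W(\psi_1,\psi_2)=\psi_1\partial_x\psi_2-\psi_2\partial_x\psi_1$, we put
\[
J(\omega,u,b)=\frac{\mathscr W(\psi_+,\chi)}{\Gamma(1-\im\omega/\kappa)} .
\]
For $u>0$ and real $b$, a \emph{quasinormal frequency} will mean a zero of $J$ with $|\arg\omega|<\frac{\pi}{2}$. If $0<\arg\omega<\pi$, then $J$ vanishes precisely when \eqref{ode} has a non-trivial solution in $L^2(\mathbb R,\d x)$.

Let $U_0(b)$ be the maximum of $U$, and let $U_0''(b)<0$ be the second $x$-derivative of $U$ at the maximum. For an integer $n\ge0$, we always write $N=n+\frac12$. The \emph{WKB series} for $\omega^2/u^2$ is the formal series
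\begin{equation}\label{wkb}
\widehat E_n(u,b)=\sum_{m=0}^\infty\frac{e_{n,m}(b)}{u^m}=U_0(b)-\frac{\im N\sqrt{2|U_0''(b)|}}{u}+\ldots .
\end{equation}
It is most easily defined through the operator with the inverted potential,
\[
H(\lambda)=-\frac{1}{\lambda^2}\frac{\d^2}{\d x^2}-U\qquad(\lambda>0).
\]
The $n^{\text{th}}$ eigenvalue of $H(\lambda)$, counted from $n=0$, has a complete asymptotic expansion as $\lambda\to+\infty$, whose first two terms are those of the harmonic approximation \cite{Simon1983}. This expansion is $-\widehat E_n(\im\lambda,b)$. The Borel transform and the Borel sum of \eqref{wkb} are
\begin{equation}\label{borel}
F_n(t,b)=\sum_{m=0}^\infty\frac{e_{n,m+1}(b)}{m!}t^m,\qquad E_n(u,b)=U_0(b)+\int_0^{+\infty}\e^{-ut}F_n(t,b)\,\d t ,
\end{equation}
provided that $F_n$ can be continued along the positive real axis and the integral converges.

The first two terms of \eqref{wkb} were obtained by Schutz and Will \cite{SW}. The series was carried to the third order by Iyer and Will \cite{IW}, to the sixth by Konoplya \cite{Konoplya} and to the thirteenth by Matyjasek and Opala \cite{MO}, and it is now a standard tool for computing quasinormal frequencies. The connection with bound states is due to Blome, Ferrari and Mashhoon \cite{BM,FM}. Dolan and Ottewill \cite{DO} computed the related \emph{eikonal series} $\widehat E_n(L,1/L)^{1/2}$, which expands $\omega/L$ in powers of $1/L$.

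In 2019, Hatsuda \cite{Hatsuda} asked whether \eqref{wkb} converges, whether it receives exponentially small corrections, and whether the exact frequencies can be recovered from it. He computed $200$ terms for low overtones of the Schwarzschild and Reissner--Nordstr\"om black holes. On this evidence he conjectured that the series is divergent and Borel summable, and that its Borel sum at the physical value gives the exact frequency. He also posed the problem of proving or disproving that the squared frequencies are, up to sign, analytic continuations of the bound state energies. Resummations of this kind have since been studied numerically; see \cite{KMZ,HYY} for recent examples.

Borel summability is classical for polynomial oscillators \cite{GGS}, and it underlies the exact WKB method \cite{Voros,DDP}. That method has been applied to high overtones by Miyachi et al.\ \cite{Miyachi}, to extremal black holes by Hatsuda and Shiga \cite{HS}, and to near-extremal ones by Lo Chiatto et al.\ \cite{LoChiatto}. For large $l$, the leading behaviour of the frequencies was established by S\'a Barreto and Zworski \cite{SZ}. The closest rigorous result known to us is that of Hitrik and Zworski \cite{HZ} (see also Stucker \cite{Stucker}). They proved that the scalar Schwarzschild frequencies with $n\le cl$ have expansions with factorially bounded coefficients, which determine the frequencies up to errors that are exponentially small in $l$. Hatsuda's questions concern exactly what is hidden in such errors.

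We work under the following assumptions. The essential one is (iii). It asks for a curve which passes behind the horizon and along which the WKB exponent is monotonic.

\begin{condition}\label{cond}
The functions $f(r)$ and $U(r,b)$ are analytic for $b$ near $0$ and for $r$ in a domain $\mathbf D\supset[r_+,\infty]$ of the Riemann sphere. They are real for real arguments and have the following properties.
\begin{enumerate}[(i)]\itemsep0.4em
\item The simple zero $r_+$ is the only zero of $f$, and $U(r_+,b)=0$. At infinity, $f=1-2M/r+\mathcal O(r^{-2})$ and $U=\alpha(b)r^{-2}+\mathcal O(r^{-3})$, where $M\ge0$ and $\alpha(0)>0$.
\item The function $\partial_rU(r,0)$ has exactly one zero $r_0$ in $[r_+,\infty)$, and this zero is simple. We abbreviate $U_0=U(r_0,0)$.
\item There is a simple curve $\gamma(t)$, $t\in\mathbb R$, such that $\gamma(0)<r_+$, $\Im\gamma(t)$ has the sign of $t$, and $\Im\gamma(t)\to\pm\infty$ as $t\to\pm\infty$. The closed region $\Omega$ to the right of $\gamma$ lies in $\mathbf D$, and the double zero $r_0$ is the only zero of $1-U(r,0)/U_0$ in $\Omega$. Moreover,
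\[
p(\gamma(t))\gamma'(t)=\im,\qquad p(r)=\frac{\sqrt{1-U(r,0)/U_0}}{f(r)},
\]
where the square root is analytic in $\Omega$ and tends to $1$ at infinity.
\end{enumerate}
\end{condition}

By (i) and (ii), for all small real $b$ the function $U$ is positive on $(r_+,\infty)$ and has a single, non-degenerate critical point there. For $\delta,R>0$, we set
\[
S(\delta,R)=\big\{u:|u|>R,\ |\arg u|<\tfrac{\pi}{2}+\delta\big\}.
\]
Our general result reads as follows.

\begin{theorem}\label{thm1}
Assume Condition \ref{cond}. There are positive constants $\delta$, $\varepsilon$, $c$, $C$, $u_0$ and $n_0$ such that the following statements hold for all $n\ge0$ and $-\varepsilon\le b\le\varepsilon$.
\begin{enumerate}[(i)]\itemsep0.4em
\item The series $F_n(t,b)$ converges near $t=0$ and continues analytically to $|\arg t|<\delta$. The integral in \eqref{borel} converges absolutely for $\Re u>CN$.
\item The Borel sum $E_n(u,b)$ continues analytically to $S(\delta,CN)$. For real $u>CN$, the number $u\sqrt{E_n(u,b)}$ is a quasinormal frequency, and $-E_n(\im u,b)$ is the $n^{\text{th}}$ eigenvalue of $H(u)$.
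\item If $u\ge u_0$, then every quasinormal frequency with $|\omega^2/u^2-U_0|\le\varepsilon$ arises as in (ii) from exactly one $n$.
\item If $n\ge n_0$, then the integral in \eqref{borel} diverges for $\Re u<cN$.
\end{enumerate}
\end{theorem}

For the Reissner--Nordstr\"om black hole of mass $M$ and charge $Q$, we use units in which
\[
r_+=1,\quad f=\Big(1-\frac1r\Big)\Big(1-\frac{r_-}{r}\Big),\quad 2M=1+r_-,\quad Q^2=r_-,\quad 0\le r_-<1 .
\]
With $\beta=3M\pm\sqrt{9M^2+4Q^2(l-1)(l+2)}$, the scalar, axial and polar potentials are (cf.\ \cite[Ch.~5]{Chandra})
\begin{gather}\label{pots}
\begin{split}
&V_l^{\mathrm{sc}}=f\Big(\frac{l(l+1)}{r^2}+\frac{f'}{r}\Big),\qquad V_l^{\mathrm{ax}}=f\Big(\frac{l(l+1)}{r^2}-\frac{\beta}{r^3}+\frac{4Q^2}{r^4}\Big),\\
&V_l^{\mathrm{pol}}=V_l^{\mathrm{ax}}+2\beta f\frac{\d}{\d r}\frac{f}{r((l-1)(l+2)r+\beta)} .
\end{split}
\end{gather}
In the Schwarzschild case $r_-=0$, these are the Zerilli potential and the Regge--Wheeler potentials
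\begin{equation}\label{rw}
V_l=\Big(1-\frac1r\Big)\Big(\frac{l(l+1)}{r^2}+\frac{1-s^2}{r^3}\Big)\qquad(s=0,1,2).
\end{equation}

\begin{theorem}\label{thm2}
Fix $0\le r_-<1$ and one of the families \eqref{pots}. There are positive constants $l_0$, $c_1$ and $C_1$ such that the following statements hold for all $l\ge l_0$.
\begin{enumerate}[(i)]\itemsep0.4em
\item For every $n\ge0$, the WKB series of $V_l$ diverges for all $u$. Its Borel transform continues along the positive real axis with at most exponential growth.
\item If $n+1\le c_1l$, then the Borel integral converges at the physical value and gives an exact quasinormal frequency. This frequency is obtained from the $n^{\text{th}}$ bound state of $-V_l$ by analytic continuation in $u$.
\item If $n\ge C_1l$, then the Borel integral diverges at the physical value.
\end{enumerate}
For the Regge--Wheeler potentials \eqref{rw}, one can take $l_0=\max(s,1)$.
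\end{theorem}

\paragraph{\emph{Remarks.}}
\begin{enumerate}[(i)]\itemsep0.4em
\item Thus there are no exponentially small corrections in the range $n+1\le c_1l$, and this range is optimal apart from the value of $c_1$. We do not compute the constants. In particular, for a prescribed low mode such as $l=2$, $n=0$, we prove that the Borel sum is exact for all large $u$, but not that the integral still converges at the physical value.
\item The eikonal series is Borel summable as well. For $L>\max(CN,1/\varepsilon)$, its Borel sum gives the same frequency as that of the WKB series. For the potentials \eqref{pots}, it diverges for every $n$. These facts are proved in Sections \ref{sec4} and \ref{sec6}.
\item Part (iii) of Theorem \ref{thm2} concerns the Borel integral itself. It makes no assertion about Pad\'e or Borel--Pad\'e approximants.
\end{enumerate}

The WKB method is also used for the greybody factor, that is, the transmission probability at a real frequency $\omega=u\sqrt E$. The formula of Iyer and Will \cite{IW} has the form $(1+\exp(2\pi u\widehat{\mathcal I}))^{-1}$, where the series $\widehat{\mathcal I}(u,E,b)=\sum_{m\ge0}I_m(E,b)u^{-m}$ inverts \eqref{wkb} in the sense that
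\begin{equation}\label{invert}
u\,\widehat{\mathcal I}\big(u,\widehat E_n(u,b),b\big)=\im N\qquad(n\ge0).
\end{equation}
This formula does receive an exponentially small correction, and the correction is explicit.

\begin{theorem}\label{thm3}
Assume Condition \ref{cond}. There is a unique series $\widehat{\mathcal I}$ which satisfies \eqref{invert} and whose coefficients are analytic in a common neighbourhood of $(U_0,0)$. For $u\ge u_0$ and real $E$, $b$ with $|E-U_0|,|b|\le\varepsilon$, it has a Borel sum $\mathcal I(u,E,b)$, and the greybody factor at $\omega=u\sqrt E$ is
\[
\frac{1-\e^{-2\pi\omega/\kappa}}{1+\e^{2\pi u\mathcal I(u,E,b)}} .
\]
\end{theorem}

The paper proceeds as follows. In Section \ref{sec2}, we prove Gevrey-type estimates for the Jost function of an equation without turning points. In Section \ref{sec3}, we express the monodromy around the horizon through the Jost function along $\gamma$, which gives an exact quantisation rule. This avoids any local analysis at the top of the barrier. We solve the rule in Section \ref{sec4}, proving Theorem \ref{thm1}(i)--(iii) and Theorem \ref{thm3}. Theorem \ref{thm1}(iv) is proved in Section \ref{sec5}, and Theorem \ref{thm2} in Section \ref{sec6}. Section \ref{sec7} lists some questions that remain. An elementary inequality is deferred to Appendix \ref{appA}.

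\section{Gevrey-type estimates for a Jost function}\label{sec2}

Let $g(u,\mathbf p)$ be analytic in $u$ and depend on a parameter $\mathbf p$ in some set. We write $g\in\mathcal G_\delta$ if there are coefficients $g_m(\mathbf p)$ with the following property. For each $0<\delta'<\delta$ there are $K$ and $R$, independent of $\mathbf p$, such that
\begin{equation}\label{gev}
\bigg|g(u,\mathbf p)-\sum_{m=0}^{k-1}\frac{g_m(\mathbf p)}{u^m}\bigg|\le\frac{K^{k+1}k!}{|u|^k}\qquad(k\ge0,\ u\in S(\delta',R)).
\end{equation}
The class $\mathcal G_\delta$ is preserved by integration over compact contours in the parameter space. We begin with two standard facts (cf.\ \cite{Balser}).

\begin{lemma}\label{closure}
The class $\mathcal G_\delta$ is an algebra. If $g\in\mathcal G_\delta$, $g_0=0$ and $\varphi$ is analytic at $0$, then $\varphi(g)\in\mathcal G_\delta$.
\end{lemma}

\begin{proof}
Put $h=1/u$. By the formulae of Cauchy and Taylor, we obtain the same class if \eqref{gev} is replaced by $|\partial_h^kg|\le K^{k+1}k!^2$. This bound holds for some $K$ if and only if the norm
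\[
\|g\|=\sum_{k=0}^\infty\frac{\lambda^k}{k!^2}\sup_{u\in S(\delta',R),\,\mathbf p}|\partial_h^kg|
\]
is finite for some $\lambda>0$. By Leibniz's rule, this norm is submultiplicative. If $g_0=0$, then $\|g\|$ is as small as we please when $R$ is large and $\lambda$ is small. The Taylor series of $\varphi(g)$ then converges in the norm.
\end{proof}

\begin{lemma}\label{watson}
Let $g\in\mathcal G_\delta$. Then $F(t)=\sum_{m\ge0}g_{m+1}t^m/m!$ converges near $0$ and continues analytically to $|\arg t|<\delta$. If $g$ extends analytically to $\Re u>\sigma$, where $\sigma>0$, then
\[
g(u)=g_0+\int_0^{+\infty}\e^{-ut}F(t)\,\d t\qquad(\Re u>\sigma),
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
For large $\sigma$, this is Watson's theorem (see \cite[Theorem 136]{Hardy} and \cite{Sokal}). Laplace inversion gives, for $t>0$ and large $\sigma'$,
\[
F(t)=g_1+\frac{1}{2\pi\im}\int_{\sigma'-\im\infty}^{\sigma'+\im\infty}\e^{ut}\Big(g(u)-g_0-\frac{g_1}{u}\Big)\d u .
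\]
The bracket is $\mathcal O(u^{-2})$, so the line of integration can be moved to any $\sigma'>\sigma$. Hence $F(t)=\mathcal O(\e^{\sigma't})$, and the claim follows by analytic continuation.
\end{proof}

For $d>0$, let $\Sigma(d)=\{t:|\Im t|<d(1+|\Re t|)\}$. Suppose that $\phi(t,\mathbf p)$ is analytic on $\Sigma(d)\times P$, where $P$ is a polydisc, and that
\begin{equation}\label{phib}
|\phi(t,\mathbf p)|\le K(1+|t|)^{-2}.
\end{equation}
For $\Re\omega>0$, the equation $w''=(\omega^2+\phi)w$ has solutions $w_\pm\sim\e^{\mp\omega t}$ as $t\to\pm\infty$. Its Jost function is
\[
a(\omega,\mathbf p)=\frac{w_+w_-'-w_+'w_-}{2\omega}.
\]
The next lemma is a form of the known Borel summability of WKB solutions away from turning points \cite{DLS,Nemes,Nikolaev}. As we need uniformity in $\mathbf p$, we give a proof. It uses the Laplace representation of Jost solutions familiar from scattering theory \cite{DT}.

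\begin{lemma}\label{jost}
For some $\delta,R>0$, the function $a$ extends analytically to $S(\delta,R)\times P$. It belongs to $\mathcal G_\delta$ as a function of $\omega$, and $a=1+\mathcal O(1/\omega)$.
\end{lemma}

\begin{proof}
The function $m=\e^{\omega t}w_+$ solves the Volterra equation
\[
m(t)=1+\int_t^{+\infty}\bigg(\int_0^{t'-t}\e^{-2\omega s}\d s\bigg)\phi(t')m(t')\,\d t',
\]
and $a=m(-\infty)=1+(2\omega)^{-1}\int_{\mathbb R}\phi m\,\d t$. Iteration yields
\[
2\omega(a-1)=\sum_{k=1}^\infty\int_{t_1<\cdots<t_k}\prod_{j=1}^k\phi(t_j)\prod_{j=1}^{k-1}\bigg(\int_0^{t_{j+1}-t_j}\e^{-2\omega s_j}\d s_j\bigg)\d t_1\cdots\d t_k .
\]
For $k\ge2$, we substitute $s=s_1+\ldots+s_{k-1}$, $\theta_js=s_1+\ldots+s_{j-1}$ and $t_j=y_j+\theta_js$. Thus $\theta_1=0$ and $\theta_k=1$. For large $\Re\omega$, we obtain
\begin{equation}\label{lap}
2\omega(a-1)=\int_{\mathbb R}\phi(t)\,\d t+\int_0^{+\infty}\e^{-2\omega s}\Phi(s)\,\d s,
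\end{equation}
where
\[
\Phi(s)=\sum_{k=2}^\infty s^{k-2}\int_{0<\theta_2<\cdots<\theta_{k-1}<1}\int_{y_1<\cdots<y_k}\prod_{j=1}^k\phi(y_j+\theta_js)\,\d y\,\d\theta .
\]
If $|\Im s|<d/2$, then $\int_{\mathbb R}|\phi(y+\theta_js)|\,\d y\le2K$. The simplex in $\theta$ has volume $1/(k-2)!$. Hence $\Phi$ is analytic in this strip and
\[
|\Phi(s)|\le4K^2\e^{2K|s|}.
\]
Repeated integration by parts in \eqref{lap}, with Cauchy's estimates for the derivatives of $\Phi$, gives the bounds \eqref{gev} for $a$ in a half-plane $\Re\omega\ge\sigma$. The constants depend only on $K$ and $d$.

So far we have used $\phi$ only in the strip $|\Im t|<d/2$. For complex $\lambda$ in a small disc about $1$, the function $\lambda^2\phi(\lambda t)$ is analytic in this strip and satisfies \eqref{phib} with $2K$ in place of $K$. Its Jost function $a_\lambda(\omega)$ is analytic in $\lambda$, $\omega$ and $\mathbf p$. For real $\lambda$, scaling gives $a_\lambda(\lambda\omega)=a(\omega)$. By analyticity, this remains true for complex $\lambda$ whenever $\Re\omega>0$ and $\Re(\lambda\omega)>0$. Taking $\lambda=\e^{\pm2\im\delta}$ with $\delta$ small, we continue $a$ to two rotated half-planes, in which \eqref{gev} also holds. The coefficients agree on the overlaps, and the three half-planes cover $S(\delta,R)$ for large $R$.
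\end{proof}

\section{An exact quantisation rule}\label{sec3}

We assume Condition \ref{cond} from here to the end of Section \ref{sec5}. Let $(E,b)$ range over a polydisc $P$ about $(U_0,0)$, which we shrink when necessary, and put
\[
\omega=u\sqrt E,\qquad q=1-\frac{U(r,b)}{E},\qquad p=\frac{\sqrt q}{f}.
\]
Then \eqref{ode} reads $\partial_x^2\psi+\omega^2q\psi=0$. Fix a small, positively oriented circle $\mathscr C$ about $r_0$, and a thin neighbourhood $\Omega'$ of the compact subset $\Omega\cup\{\infty\}$ of the sphere. For small $P$, the function $q$ has exactly two zeros in $\Omega'$, both inside $\mathscr C$. Therefore $\sqrt q$ is analytic in the part of $\Omega'$ on and outside $\mathscr C$. It equals $1$ at infinity and $-1$ at $r_+$.

The classical action is the analytic function
\[
I(E,b)=\frac{\im\sqrt E}{2\pi}\oint_{\mathscr C}p\,\d r .
\]
For real $b$, the residue theorem gives
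\begin{equation}\label{I0}
I(U_0(b),b)=0,\qquad\partial_EI(U_0(b),b)=-\frac{1}{\sqrt{2|U_0''(b)|}} .
\end{equation}
If $E<U_0(b)$, then collapsing $\mathscr C$ onto the segment between the zeros of $q$ gives
\begin{equation}\label{Ireal}
I(E,b)=\frac1\pi\int_{\mathbb R}(U-E)_+^{1/2}\,\d x .
\end{equation}

\begin{lemma}\label{liouville}
If $d$ and $P$ are small, then the solution of $\d r/\d t=\im/p$, $r(0)=\gamma(0)$, is analytic on $\Sigma(d)\times P$. For real $t$, the number $\Im r(t)$ has the sign of $t$, and $r(t)\sim\im t$ as $t\to\pm\infty$. The substitution $\psi=q^{-1/4}w$ transforms \eqref{ode} into $\partial_t^2w=(\omega^2+\phi)w$, where $\phi=q^{-1/4}\partial_t^2q^{1/4}$ satisfies \eqref{phib}.
\end{lemma}

\begin{proof}
At the centre of $P$, the solution is $\gamma$. Choose $\rho$ so that the set $|r|\ge\rho$ lies in $\Omega'$ and $|1/p-1|\le\frac15$ there. Then choose $T$ with $|\Im\gamma(\pm T)|>\rho$. For small $P$, the solution exists in a complex neighbourhood of $[-T,T]$ and is close to $\gamma$ there. In particular, $|\Im r(\pm T)|>\rho$. Since $\gamma'(0)$ is purely imaginary, $\Im r(t)$ has the sign of $t$ on $[-T,T]$.

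On a ray $t=\pm(T+s\e^{\im\vartheta})$ with $s\ge0$ and $|\vartheta|\le\frac\pi4$, we have
\[
\pm\frac{\d}{\d s}\Im r=\Re\frac{\e^{\im\vartheta}}{p}\ge\frac{1}{\sqrt2}-\frac15>\frac12
\]
as long as $|r|\ge\rho$. Hence the solution continues along the whole ray, with $\pm\Im r\ge\rho+s/2$. These two sectors and the neighbourhood of $[-T,T]$ cover $\Sigma(d)$ for small $d$. Also $r\sim\im t$, because $p\to1$. The transformed equation is the usual Liouville normal form. Finally, $q=1+\mathcal O(r^{-2})$ implies $\phi=\mathcal O(r^{-4})$.
\end{proof}

For $\Re\omega>0$, write $\widetilde\chi=\chi(r,-\omega)$, and define the scattering amplitudes by
\[
\chi=A\psi_-+B\psi_+,\qquad\widetilde\chi=\widetilde A\psi_++\widetilde B\psi_- .
\]
We have $\mathscr W(\psi_+,\psi_-)=\mathscr W(\widetilde\chi,\chi)=-2\im\omega$. Hence $A\widetilde A-B\widetilde B=1$, and the quasinormal frequencies are the zeros of $A$.

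\begin{proposition}\label{rule}
There are $\delta,R>0$ and an analytic function $\mathcal I\in\mathcal G_\delta$ on $S(\delta,R)\times P$ such that $\mathcal I=I+\mathcal O(u^{-2})$ uniformly, and
\begin{equation}\label{exact}
\big(1-\e^{-2\pi\omega/\kappa}\big)A\widetilde A=1+\e^{2\pi u\mathcal I(u,E,b)}
\end{equation}
for all real $u>R$ and all $(E,b)\in P$.
\end{proposition}

We compute an entry of the monodromy matrix at the horizon in two ways. This device was used for highly damped frequencies by Motl and Neitzke \cite{MN,Neitzke}, and the factor $1-\e^{-2\pi\omega/\kappa}$ appears in that limit in \cite{Neitzke}. General relations between monodromy and scattering data are given in \cite{CLMR}.

\begin{proof}
Let $\mathcal M$ denote analytic continuation once around $r_+$ in the positive sense, and let $m$ be the coefficient of $\psi_+$ when $\mathcal M\psi_+$ is written in the basis $\psi_\pm$. This continuation increases $x$ by $\pi\im/\kappa$. Thus $\mathcal M\chi=\e^{\pi\omega/\kappa}\chi$ and $\mathcal M\widetilde\chi=\e^{-\pi\omega/\kappa}\widetilde\chi$. Since $\psi_+=A\widetilde\chi-\widetilde B\chi$, we find
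\begin{equation}\label{m1}
m=A\widetilde A\e^{-\pi\omega/\kappa}-B\widetilde B\e^{\pi\omega/\kappa}=\e^{\pi\omega/\kappa}\Big(1-\big(1-\e^{-2\pi\omega/\kappa}\big)A\widetilde A\Big).
\end{equation}

Next, we use the curve $r(t)$, $t\in\mathbb R$, of Lemma \ref{liouville}. On its upper and lower halves, we define $x$ by continuation from $(r_+,\infty)$ through the upper and lower half-plane, respectively. As $1/f-p=\mathcal O(r^{-2})$, the limits $x_\pm=\lim_{t\to\pm\infty}(x-\im t)$ exist. Closing the curve by a large arc on the right gives a negatively oriented contour around $r_+$ and $\mathscr C$. The residue of $1/f-p$ at $r_+$ is $1/\kappa$, and $x$ jumps by $\pi\im/\kappa$ at $t=0$. Therefore
\[
x_+-x_-=\frac{\pi\im}{\kappa}+\int_{r(\mathbb R)}\Big(\frac1f-p\Big)\d r=-\frac{\pi\im}{\kappa}+\oint_{\mathscr C}p\,\d r .
\]
The same contour encloses two zeros of $q$. Consequently, the branch of $q^{1/4}$ that tends to $1$ as $t\to+\infty$ tends to $-1$ as $t\to-\infty$.

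Comparing recessive solutions at the two ends of the curve, we obtain
\[
\psi_+=\e^{\im\omega x_+}q^{-1/4}w_+\quad(t>0),\qquad\psi_-=-\e^{-\im\omega x_-}q^{-1/4}w_-\quad(t<0).
\]
The curve passes to the left of $r_+$, so for $t<0$ the first expression represents $\mathcal M\psi_+$. Since $\d t/\d x=-\im\sqrt q$, it follows that
\[
-2\im\omega m=\mathscr W(\mathcal M\psi_+,\psi_-)=2\im\omega a\,\e^{\im\omega(x_+-x_-)},
\]
where $a=a(\omega,E,b)$ is the Jost function of $\phi$. Hence $m=-\e^{\pi\omega/\kappa}a\,\e^{2\pi uI}$. Together with \eqref{m1}, this gives \eqref{exact} with
\[
\mathcal I(u,E,b)=I(E,b)+\frac{1}{2\pi u}\log a\big(u\sqrt E,E,b\big).
\]
Finally, we shrink $P$ so that $|\arg\sqrt E|$ is less than a third of the angle $\delta$ of Lemma \ref{jost}, and then we halve $\delta$. Lemmas \ref{jost} and \ref{closure} give the stated properties of $\mathcal I$.
\end{proof}

\section{Constructing the Borel sums}\label{sec4}

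By \eqref{I0}, we can choose a closed disc $\Delta$ about $U_0$, and then $\eta>0$ and $b_1>0$, with the following properties. For $|b|\le b_1$, the function $I(\cdot,b)$ is univalent near $\Delta$, and
\[
|I(E,0)|\ge4\eta\quad(E\in\partial\Delta),\qquad|I(E,b)-I(E,0)|<\eta\quad(E\in\Delta).
\]
For real $b$, the function $I(\cdot,b)$ is real and decreasing on $\Delta\cap\mathbb R$. By univalence, $\Im I(E,b)$ and $\Im E$ then have opposite signs. We increase $R$ so that
\begin{equation}\label{small}
|\mathcal I-I|<\min\Big(\eta,\frac{1}{4|u|}\Big)\qquad(u\in S(\delta,R)),
\end{equation}
and we set $C=\max(2R,1/\eta)$.

\begin{proof}[Proof of Theorem \ref{thm1}(i)--(iii)]
If $u\in S(\delta,CN)$ and $|b|\le b_1$, then $|\mathcal I-\im N/u-I(E,0)|<3\eta$ on $\Delta$. By Rouch\'e's theorem, the equation
\begin{equation}\label{qc}
\mathcal I(u,E,b)=\frac{\im N}{u}
\end{equation}
has exactly one root in $\Delta$, namely
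\[
\mathcal E_n(u,b)=\frac{1}{2\pi\im}\oint_{\partial\Delta}\frac{E\,\partial_E\mathcal I(u,E,b)}{\mathcal I(u,E,b)-\im N/u}\,\d E .
\]
This root is analytic in $u\in S(\delta,CN)$ and in $b$. For fixed $n$, the denominator is $I(E,b)(1+\mathcal O(1/u))$, with $|I(E,b)|\ge3\eta$. Hence $\mathcal E_n\in\mathcal G_\delta$ by Lemma \ref{closure}.

Let $u>CN$ and $b$ be real. By \eqref{qc} and \eqref{small}, $\Im I(\mathcal E_n,b)>0$, so $\Im\mathcal E_n<0$. Thus $\omega=u\sqrt{\mathcal E_n}$ lies in the open fourth quadrant, and \eqref{exact} shows that $A\widetilde A=0$. If $\widetilde A$ vanished, then $\widetilde\chi=\widetilde B\psi_-$ would decay exponentially at both ends of the $x$-axis. The self-adjoint operator $-\partial_x^2+u^2U$ would then have the non-real eigenvalue $\omega^2$. Hence $A=0$, and $\omega$ is a quasinormal frequency. By the identity theorem,
\begin{equation}\label{J0}
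J\big(u\sqrt{\mathcal E_n(u,b)},u,b\big)=0\qquad(u\in S(\delta,CN),\ |b|\le b_1).
\end{equation}

Now let $b$ be real and take $u=\im\lambda$ with $\lambda>CN$. Then $0<\arg\omega<\pi$, so \eqref{J0} says that $-\mathcal E_n(\im\lambda,b)$ is an eigenvalue of $H(\lambda)$. By \eqref{I0} and \eqref{qc}, this eigenvalue is
\[
-U_0(b)+\frac{N\sqrt{2|U_0''(b)|}}{\lambda}+\mathcal O(\lambda^{-2}).
\]
The harmonic approximation shows that it is the $n^{\text{th}}$ eigenvalue when $\lambda$ is large. The negative eigenvalues of $H(\lambda)$ are simple and continuous in $\lambda$, so the same is true for all $\lambda>CN$. In particular, the asymptotic series of $\mathcal E_n$ is $\widehat E_n$. Lemma \ref{watson} with $\sigma=CN$ now proves (i) and shows that $E_n=\mathcal E_n$. This also proves (ii).

For (iii), choose $\varepsilon\le b_1$, smaller than the radius of $\Delta$, and $u_0>R$, so that $|\mathcal I|<1/C$ when $|E-U_0|,|b|\le\varepsilon$ and $u\ge u_0$. Let $\omega=u\sqrt E$ be a quasinormal frequency in this range. By \eqref{exact}, $u\mathcal I=\im N$ for a unique $N\in\mathbb Z+\frac12$, and $C|N|<u$. If $N$ were negative, then \eqref{small} would give $\Im E>0$, and $\omega^2$ would be a non-real eigenvalue. Hence $N>0$ and $E=E_n(u,b)$.
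\end{proof}

The eikonal series is treated by writing
\[
\mathcal E_n(u,1/u)=\frac{1}{2\pi\im}\oint_{|b|=b_1}\frac{\mathcal E_n(u,b)}{b-1/u}\,\d b .
\]
By Lemma \ref{closure}, this function and its square root belong to $\mathcal G_\delta$. They are analytic for $\Re u>\max(CN,1/\varepsilon)$. Lemma \ref{watson} therefore gives the summability claimed in Remark (ii).

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\widehat{\mathcal I}$ be the asymptotic series of $\mathcal I$. It satisfies \eqref{invert} by \eqref{qc}, and its Borel sum is $\mathcal I$ by Lemma \ref{watson}. For real parameters, $\widetilde A=\overline A$ and the greybody factor is $|A|^{-2}$. The formula thus follows from \eqref{exact}.

For uniqueness, expand the difference of two solutions of \eqref{invert} in powers of $E-U_0(b)$ and $1/u$. If the difference is not zero, then its homogeneous part of lowest degree vanishes at $(e_{n,1}(b),1)$ for every $n$. This is impossible, because the numbers $e_{n,1}(b)$ are distinct.
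\end{proof}

\section{Divergence of the Borel integral for high overtones}\label{sec5}

We shall show that convergence of the Borel integrals in too large a half-plane would force the classical action to be a logarithm. The necessary compactness comes from the following lemma, which is akin to the Herglotz property of the energy levels of an anharmonic oscillator \cite{Simon1970}.

\begin{lemma}\label{herglotz}
Let $b\in[-\varepsilon,\varepsilon]$, and suppose that $E_n(u,b)$ continues analytically to $\Re u>\sigma$, where $\sigma>0$. Then it has no zeros there. The branch of $\arg E_n$ that tends to $0$ as $u\to+\infty$ satisfies $\arg E_n<2\pi$.
\end{lemma}

\begin{proof}
Starting from a large positive $u$, continue $\log\omega=\log u+\frac12\log E_n$ along any path in the half-plane that avoids the zeros of $E_n$. The identity \eqref{J0} persists along the path. If $\arg\omega$ reached the value $\frac\pi2$, then \eqref{ode} would have a non-trivial, exponentially decaying solution $\psi$, and
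\[
\int_{\mathbb R}\big(|\partial_x\psi|^2+|\omega|^2|\psi|^2\big)\d x+u^2\int_{\mathbb R}U|\psi|^2\,\d x=0 .
\]
This is impossible, since $U>0$ and $u^2\notin(-\infty,0]$. Hence $\arg\omega<\frac\pi2$ along all such paths. Circling a zero of $E_n$ repeatedly would make $\arg\omega$ arbitrarily large, so there are no zeros. Finally, $\arg E_n=2\arg\omega-2\arg u<2\pi$.
\end{proof}

For fixed $b\in[-\varepsilon,\varepsilon]$, formula \eqref{Ireal} extends $I$ to $0<E\le U_0(b)$. The extension is real-analytic, because it is a contour integral around two turning points, which are simple for $E<U_0(b)$. Its derivative is negative.

\begin{lemma}\label{classical}
Let $b\in[-\varepsilon,\varepsilon]$, and let $I^{-1}$ be the inverse of $I(\cdot,b)$. The germ of $g(v)=-\log I^{-1}(v)$ at $v=0$ has no analytic continuation to the upper half-plane that satisfies $\Im g\ge-2\pi$.
\end{lemma}

\begin{proof}
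Let $\Lambda(y)$ be the length of the $x$-interval on which $U>y$, and write $\alpha=\alpha(b)$. We have $x=r+2M\log r+\mathcal O(1)$ at infinity and $x=(2\kappa)^{-1}\log(r-r_+)+\mathcal O(1)$ at the horizon. Since $U$ has a simple zero at $r_+$, it follows that
\begin{equation}\label{width}
\Lambda(y)=\sqrt{\frac{\alpha}{y}}+\Big(M+\frac{1}{2\kappa}\Big)\log\frac1y+\mathcal O(1)\qquad(y\to0+).
\end{equation}
By \eqref{Ireal} and Abel's inversion formula,
\begin{equation}\label{abel}
I(E)=\frac{1}{2\pi}\int_E^{U_0(b)}\frac{\Lambda(y)}{\sqrt{y-E}}\,\d y,\qquad\Lambda(y)=-2\int_y^{U_0(b)}\frac{I'(E)}{\sqrt{E-y}}\,\d E .
\end{equation}
We insert $\Lambda(y)=\sqrt{\alpha/y}+\mathcal O(y^{-1/4})$ into the first formula. The main term contributes $\frac{\sqrt\alpha}{2\pi}\log(4U_0(b)/E)+\mathcal O(E)$. The contribution of the remainder differs from its value at $E=0$ by $\mathcal O(E^{1/4})$, as the substitution $y=Ey'$ shows. Thus, with a real constant $v_0$,
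\[
I(E)=\frac{\sqrt\alpha}{2\pi}\log\frac1E+v_0+\mathcal O(E^{1/4})\qquad(E\to0+).
\]
It follows that $g$ continues analytically along $[0,+\infty)$, and that
\[
G(v)=g(v)-\frac{2\pi}{\sqrt\alpha}(v-v_0)
\]
decays exponentially as $v\to+\infty$.

Suppose that the continuation in the statement exists. It agrees with the preceding one in the upper half of a neighbourhood of $[0,+\infty)$. Since $\Im(g+7\im)\ge7-2\pi>0$, the function
\[
G_1(v)=\frac{G(v)}{(g(v)+7\im)(v+\im)}
\]
is analytic and bounded in the upper half-plane. Its boundary values decay exponentially on the positive axis, so $\int_{\mathbb R}(1+v^2)^{-1}\log|G_1(v)|\,\d v=-\infty$. A bounded analytic function with this property vanishes identically \cite[Ch.~III]{Koosis}. Hence $G=0$, that is, $I'(E)=-\sqrt\alpha/(2\pi E)$. The second formula in \eqref{abel} now gives
\[
\Lambda(y)\le\frac{\sqrt\alpha}{\pi}\int_y^{+\infty}\frac{\d E}{E\sqrt{E-y}}=\sqrt{\frac\alpha y},
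\]
which contradicts \eqref{width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iv)]
Suppose that no $c$ and $n_0$ have the required property. Then there are $n_j\to\infty$ and $b_j\in[-\varepsilon,\varepsilon]$ such that the Borel integral converges at some point with $\Re u<N_j/j$. Passing to a subsequence, we may assume that $b_j\to b$. A Laplace integral that converges at a point, even conditionally, is analytic to the right of that point. Hence $E_{n_j}(u,b_j)$ is analytic for $\Re u>N_j/j$.

By Lemma \ref{herglotz}, the functions
\[
g_j(v)=-\log E_{n_j}(\im N_j/v,b_j)
\]
are analytic and satisfy $\Im g_j>-2\pi$ in the discs $|v-\im j/2|<j/2$. These discs exhaust the upper half-plane. In the fixed disc $\Re(\im/v)>C$, equation \eqref{qc} gives
\[
I\big(\e^{-g_j(v)},b_j\big)=v+\mathcal O(N_j^{-2}).
\]
So in this disc $g_j$ converges to the function $g$ of Lemma \ref{classical}. By the theorems of Montel and Vitali, $g_j$ converges locally uniformly in the upper half-plane. The limit continues $g$ and has imaginary part at least $-2\pi$. This contradicts Lemma \ref{classical}.
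\end{proof}

\section{An application to the Schwarzschild and Reissner--Nordstr\"om black holes}\label{sec6}

For each family in \eqref{pots}, put $b=1/L$ and $U(r,b)=b^2V_l$. The product $b\beta$ is analytic at $b=0$. Hence $U$ is analytic for small $b$ when $r$ lies outside an arbitrarily small fixed disc about the origin, and $U(r,0)=f/r^2$. We take $\mathbf D$ to be the complement of the union of $[0,r_-]$ and such a closed disc. To include small $l$, we also regard each potential \eqref{rw} as $l(l+1)$ times a function $U$ that does not depend on $b$. The physical value is then $\sqrt{l(l+1)}$. A constant rescaling of $U$ does not change the WKB series or the Borel integral at the physical value.

In all these cases,
\begin{equation}\label{base}
U(r,0)=\frac{(r-1)(r-\tau)}{r^4},\qquad\text{where either }\tau=r_->0,\text{ or }r_-=0\text{ and }|\tau|\le\tfrac12 .
\end{equation}
Indeed, \eqref{rw} corresponds to $\tau=(s^2-1)/(l(l+1))$. Part (i) of Condition \ref{cond} is clear. The critical points of \eqref{base} are the zeros of
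\begin{equation}\label{crit}
2r^2-3(1+\tau)r+4\tau .
\end{equation}
This polynomial is negative at $r=1$, which proves part (ii).

Put $\mu=1/U_0$ and
\[
\Pi(r)=r^4-\mu(r-1)(r-\tau)=(r-r_0)^2(r-r_1)(r-r_2).
\]
We have $\Pi(-r_0)=-2\mu r_0(1+\tau)<0$, $\Pi(\tau)=\tau^4$ and $\Pi(0)=-\mu\tau$. Hence $r_1$ and $r_2$ are real, $r_1<-r_0<r_2\le\tau$, and $r_2$ has the sign of $\tau$. Thus
\[
p(r)=\frac{(r-r_0)Y(r)}{(r-1)(r-r_-)},\qquad Y(r)=\sqrt{(r-r_1)(r-r_2)}\sim r .
\]
In the upper half-plane, $p$ has no zeros or poles. There we define $\xi(r)=\int_{r_0}^rp(r')\,\d r'$, and on the real axis we use the boundary values from above. At infinity, $\xi-r-2M\log r$ tends to a real constant. In Appendix \ref{appA}, we prove that
\begin{equation}\label{key}
\Re\xi(r_2)<0 .
\end{equation}

\begin{lemma}\label{paths}
The potentials \eqref{base} satisfy part (iii) of Condition \ref{cond}. Furthermore, there is a curve $\gamma_1(t)$, $t\ge0$, which starts at a point $r_4\in(r_1,\min(r_2,0))$, lies in the upper half-plane for $t>0$, and satisfies $p(\gamma_1)\gamma_1'=1$ and $\gamma_1(t)\sim t$.
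\end{lemma}

\begin{proof}
We start with a general observation. Let $\lambda\in\{1,\im\}$, and let a solution of $r'=\lambda/p(r)$ enter the upper half-plane at time $0$ from a real point $r_*$. Along it, $\xi=\xi(r_*)+\lambda t$. Its maximal continuation within the upper half-plane therefore leaves every compact subset. If it has no finite real limit point, then it tends to infinity. As $\xi\sim r$, it then exists for all $t>0$, and $r\sim\lambda t$.

Let $\rho=\max(r_2,r_-)$. The signs of $p$ show that $\Re\xi\ge0$ on $(1,\infty)$, that $\Re\xi\to+\infty$ at $r=1$, and that $\Re\xi$ is increasing on $(\rho,1)$. We claim that all limiting values of $\Re\xi$ at points of $(-\infty,\rho]$ are at most $\Re\xi(r_2)$.
\begin{itemize}
\item If $r_2<r_-$, then $\Re\xi$ decreases on $(r_2,r_-)$ and tends to $-\infty$ at $r_-$, where $p$ has a positive residue.
\item On $(r_1,r_2)$, the function $\Re\xi$ is constant, except when $r_-=0<r_2$. In that case $p$ has a residue in $\im\mathbb R_+$ at $0$, so $\Re\xi$ decreases as we pass above $0$ from right to left.
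\item On $(-\infty,r_1)$, the function $\Re\xi$ is increasing.
\end{itemize}
This proves the claim. By \eqref{key}, there is $r_3\in(\rho,1)$ with $\Re\xi(r_2)<\Re\xi(r_3)<0$. The value $\Re\xi(r_3)$ is not a limiting value of $\Re\xi$ at any other real point. The solution with $\lambda=\im$ and $r_*=r_3$ enters the upper half-plane, and it cannot return to $r_3$ because $\Im\xi$ increases. Hence it satisfies $r\sim\im t$. Together with its mirror image, it forms the required curve $\gamma$. The set $(-\infty,\rho]$ lies to the left of $\gamma$, so $\Omega\subset\mathbf D$ if the excluded disc is small.

We turn to $\Im\xi$, which equals $2\pi M$ on $(-\infty,r_1]$. On the interval $(r_1,\min(r_2,r_-))$ we have $p\in-\im\mathbb R_+$, so $\Im\xi$ is strictly decreasing. Choose $r_4>r_1$ so close to $r_1$ that $\Im\xi(r_4)>0$. On $(\rho,\infty)$, all limiting values of $\Im\xi$ lie in $[-\pi/(2\kappa),0]$. If $r_2<r_-$, then $\Im\xi$ is constant on $[r_2,r_-)$ and decreases as we pass above $r_-$ from left to right. If $r_-=0<r_2$, then $\Im\xi$ tends to $-\infty$ at $0$ and increases to $-\pi/(2\kappa)$ on $(0,r_2]$. In every case, $\Im\xi(r_4)$ is not a limiting value of $\Im\xi$ at any other real point. The solution with $\lambda=1$ and $r_*=r_4$ is therefore the required curve $\gamma_1$.
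\end{proof}

\begin{proposition}\label{div}
For the potentials of this section and every $n\ge0$, the series $\widehat E_n(u,1/u)$ diverges for all $u$. So does $\widehat E_n(u,b)$ for all real $b$ in a neighbourhood of $0$ that does not depend on $n$.
\end{proposition}

\begin{proof}
Let $b(u)$ be either $1/u$ or a small real constant, and suppose that the series converges for large $|u|$. A convergent series is equal to its Borel sum. Hence $E(u)=\mathcal E_n(u,b(u))$ extends analytically to a full neighbourhood of $u=\infty$. The identity \eqref{J0} then holds for large $|u|$ and every value of $\arg u$.

We use it at $u=\lambda\e^{\pi\im/2}$ and at $u=\lambda\e^{-3\pi\im/2}$, with $\lambda$ large and positive. The equation \eqref{ode} and the solution $\chi$ are the same at these two points. The first shows that $\chi$ is recessive as $r\to+\infty$. The second shows that the continuation of $\chi$ once around a large circle is recessive as well. The two solutions are therefore proportional. It follows that $\partial_r\chi/\chi$ is a single-valued meromorphic function in the complement of $[0,1]$ and the small excluded disc. We take this disc to be disjoint from $\gamma_1$.

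Now continue $p=\sqrt q/f$ from $+\infty$ to $r_4$, along $\gamma_1$ and along its mirror image. Call the resulting values $p_+$ and $p_-$. For $(E,b)=(U_0,0)$, they are $\mp\im|p(r_4)|$. If $|b|$ is small and $\lambda$ is large, then $(E(u),b(u))$ is close to $(U_0,0)$. So $p_+-p_-$ is bounded away from zero, and $\Re(-\im\omega p\,\d r)>0$ along both paths, oriented towards infinity. The paths avoid the zeros of $q$, and the remainder $\phi$ in the Liouville normal form is $\mathcal O(r^{-4})$. Under these conditions the Liouville--Green approximation of the recessive solution and of its derivative holds along the whole path, with relative error $\mathcal O(1/\lambda)$ \cite[Ch.~6, Theorem 11.1]{Olver}. Thus
\[
\frac{\partial_r\chi}{\chi}\bigg|_{r=r_4}=\im\omega p_\pm\big(1+\mathcal O(1/\lambda)\big)
\]
with both signs, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
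By Lemma \ref{paths}, Theorem \ref{thm1} applies. Choose $l_0$ so large that it and Proposition \ref{div} hold for $b=1/L$ whenever $l\ge l_0$. This gives (i). If $n+1\le l/C$, then $L>CN$, which gives (ii). If $n\ge C_1l$ with $C_1=\max(n_0,2/c)$, then $n\ge n_0$ and $L<cN$, which gives (iii). For the finitely many remaining potentials \eqref{rw} with $l\ge\max(s,1)$, we apply the same results to each potential separately, and then decrease $c_1$ and increase $C_1$.
\end{proof}

\section{Discussion}\label{sec7}

We have shown that the WKB series determines the quasinormal frequencies exactly when the overtone number is at most a small multiple of the multipole number, and that Borel summation fails when it exceeds a large multiple. In terms of the abscissa of convergence $\sigma_n$ of the integral in \eqref{borel}, the result is $cN\le\sigma_n\le CN$ for large $n$. We do not know whether $\sigma_n/N$ has a limit.

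For the low modes used in practice, it remains to bound $\sigma_n$ numerically. Lemma \ref{watson} reduces this task to showing that $E_n$ has no singularities in a given half-plane. By Theorem \ref{thm1}(ii), only a bounded part of that half-plane has to be examined.

Our argument needs a simple horizon and a potential that decays like $r^{-2}$. It therefore does not cover the extremal Reissner--Nordstr\"om black hole or the scalar mode $l=0$, both of which occur in the computations of \cite{Hatsuda}. For the Kerr black hole, one would also have to establish the summability of the angular separation constant.

\appendix

\section{An inequality for the action}\label{appA}

Here we prove \eqref{key} for the potentials \eqref{base}. Recall that $\xi(r_0)=0$.

\subsection*{The case $\tau=r_->0$}
The variable $y=Y(r)/(r-r_1)$ increases from $0$ to $1$ on $[r_2,\infty)$. Let $y_-<y_+<y_0$ be its values at $r_-$, $1$ and $r_0$. Put $k_+=1/(1-r_-)$ and $k_-=r_-^2/(1-r_-)$, so that the residues of $p$ at $1$ and $r_-$ are $-k_+$ and $k_-$. Then
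\[
p\,\d r=\d\bigg(Y+2M\log\frac{1+y}{1-y}+k_+\log\frac{y+y_+}{y-y_+}-k_-\log\frac{y+y_-}{y-y_-}\bigg),
\]
because both sides are odd rational differentials in $y$ with the same principal parts. Hence
\[
-\Re\xi(r_2)=Y(r_0)+2M\log\frac{1+y_0}{1-y_0}+k_+\log\frac{y_0+y_+}{y_0-y_+}-k_-\log\frac{y_0+y_-}{y_0-y_-}.
\]
This is positive, since $k_+>k_-$ and $y_+>y_-$.

\subsection*{The case $r_-=0$, $-\frac12\le\tau\le0$}
By \eqref{crit}, $r_0\le\frac32$. The midpoint $m$ of $[r_2,r_0]$ therefore satisfies $r_2\le0<m<1$. We integrate from $r_2$ to $r_0$ along the upper semicircle with centre $m$, and we write $\theta=\arg(r-m)$. On this semicircle, $\arg(r-a)$ increases with the real number $a$. It equals $\theta/2$, $\theta$ and $(\pi+\theta)/2$ at $a=r_2$, $m$ and $r_0$, respectively. Since $\arg\d r=\theta-\frac\pi2$, we obtain
\[
\arg(p\,\d r)=\tfrac74\theta+\tfrac12\arg(r-r_1)-\arg(r-1)-\arg r\in\big(\tfrac\theta4-\tfrac\pi2,\tfrac\theta2\big).
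\]
Thus $\Re(p\,\d r)>0$ along the path, and \eqref{key} follows.

\subsection*{The case $r_-=0$, $0<\tau\le\frac12$}
Now $0<r_2<\frac12$, and $\Re\xi$ increases on $(r_2,1)$. So it suffices to show that $\Re\xi(\frac35)<0$. By \eqref{crit}, $r_0<\frac53$. Also $\mu\ge\frac{27}{4}$, because $U(r,0)\le(r-1)/r^3$ for $r\ge1$. On $[\frac35,r_0]$, the function $g=(1-r)p=(r_0-r)Y/r$ is non-negative, and
\[
g^2-1=\frac{(1-r)\Theta(r)}{r^2},\qquad\Theta(r)=\mu(r-\tau)-r^2(1+r).
\]
The function $\Theta$ is concave on this interval. It is positive at $r_0$, where $g=0$, and $\Theta(\frac35)\ge\frac{27}{40}-\frac{72}{125}>0$. Hence $(g-1)/(1-r)>0$ on $[\frac35,r_0]$.

For $1\le r\le r_0$, we have
\[
\frac{Y(r)^2}{r^2Y(1)^2}=\frac{(1-r_1/r)(1-r_2/r)}{(1-r_1)(1-r_2)}\le\frac{1-\frac35r_2}{1-r_2}\le\frac75 .
\]
As $g(1)=1$, this gives $g\le\frac54(1-z)$, where $z=(r-1)/(r_0-1)$. Taking the principal value of the integral of $p=g/(1-r)$, we conclude that
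\[
-\Re\xi\big(\tfrac35\big)=\log\frac{2/5}{r_0-1}+\int_{3/5}^{r_0}\frac{g-1}{1-r}\,\d r\ge-\log\frac53+\int_{1/5}^1\frac{5z-1}{4z}\,\d z=1-\frac{\log5}{4}-\log\frac53>0.08 .
\]

\end{document}
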